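\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathsf{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Edge-disjoint colour-biased Hamilton cycles in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gishboliner, Krivelevich, and Michaeli proved that, above the Hamiltonicity threshold, every $r$-edge-colouring of $G(n,p)$ typically has a Hamilton cycle with $(\frac{2}{r+1}-o(1))n$ edges of one colour. Frieze asked what can be said about edge-disjoint Hamilton cycles in this setting. We give an asymptotically sharp answer for every $r\ge 41$. For $\gamma\in(0,1]$ and $np/\log n\to\infty$, typically every $r$-edge-colouring of $G(n,p)$ has $(\gamma-o(1))\frac{np}{2}$ edge-disjoint Hamilton cycles, each with $(f_r(\gamma)-o(1))n$ edges of one colour, where
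\[
f_r(\gamma)=\min\Big\{\tfrac{2}{r+1},\ \tfrac{2}{r-1+\gamma+\sqrt{\gamma^2+2(r-1)\gamma}}\Big\},
\]
and this function is best possible. In particular, almost all edges can be split into Hamilton cycles that each have a $\frac{2}{r+\sqrt{2r-1}}-o(1)$ fraction of their edges in one colour.

For every $r\ge5$ we prove the same formula when $\gamma\le\frac{r-3}{r+1}$. It follows that the number of edge-disjoint Hamilton cycles that can be guaranteed to attain the single-cycle bound is $(1+o(1))\frac{np}{r+1}$. For $r\le 4$, the formula is false when $\gamma<1$ is close to $1$. The results are new already for complete graphs.
\end{abstract}

\maketitle

\section{Introduction}
Once a graph is known to be Hamiltonian, there are two common ways to ask for more. One can ask for a Hamilton cycle that behaves in a prescribed way with respect to an edge-colouring, or one can ask for many Hamilton cycles with no edge in common. Both questions are well understood for the binomial random graph $G(n,p)$. In this paper, we study them together.

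\subsection{Colour bias of a single Hamilton cycle}
In an $r$-edge-coloured $n$-vertex graph, every Hamilton cycle has at least $\frac nr$ edges of some colour. Discrepancy theory asks when this trivial bound can be beaten. For spanning subgraphs, such questions go back to Erd\H{o}s, F\"uredi, Loebl, and S\'os~\cite{EFLS}. The minimum degree that forces a Hamilton cycle with a linear surplus in one colour was found in~\cite{BCJP,FHLT,GKM2}. For random graphs, the best possible bound is known. As usual, \emph{w.h.p.}\ means with probability tending to $1$ as $n\to\infty$.

\begin{theorem}[Gishboliner, Krivelevich, and Michaeli~\cite{GKM}]\label{thm:GKM}
Let $r\ge2$, $\eps>0$, and $np-\log n-\log\log n\to\infty$. Then w.h.p.\ every $r$-edge-colouring of $G(n,p)$ has a Hamilton cycle with at least $(\frac{2}{r+1}-\eps)n$ edges of one colour. The constant $\frac2{r+1}$ is optimal.
\end{theorem}

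Behague, Chakraborti, and Le\'on~\cite{BCL} extended this to spanning subgraphs in which each vertex keeps an $\alpha$ fraction of its edges. For $\alpha\ge\frac12+\frac1{2r}$, they showed that the optimal constant is $\min\{2\alpha-1,\frac{2\alpha}{r},\frac2{r+1}\}$.

\subsection{Edge-disjoint Hamilton cycles}
With high probability, $G\sim G(n,p)$ contains $\lfloor\delta(G)/2\rfloor$ edge-disjoint Hamilton cycles~\cite{KKO,KS,KO}. When $np/\log n\to\infty$, this number is $(1-o(1))\frac{np}2$. In his survey~\cite[`A Ramsey type question']{Frieze}, Frieze recorded Theorem~\ref{thm:GKM} and posed the problem of describing the colourings of edge-disjoint Hamilton cycles in the same framework. Quantitatively, if we want $\gamma\frac{np}{2}$ edge-disjoint Hamilton cycles, how many edges of one colour can we guarantee in each of them?

We know of two relevant bounds. First, one can remove cycles one at a time using the result of~\cite{BCL} with $\alpha\approx1-\gamma$. For $r\ge3$, this retains the constant $\frac2{r+1}$ as long as $\gamma\le\frac1{r+1}$, but it gives no bias once $\gamma\ge\frac12-\frac1{2r}$. Second, Ai, He, Im, and Lee~\cite{AHIL} proved that every large $r$-edge-coloured complete graph of even order has a $1$-factorization in which each matching has a $\frac1r+c$ fraction of its edges in one colour, for some small $c=c(r)>0$. They also asked for a two-colour analogue for Hamilton decompositions. See~\cite{XZ} for complete bipartite graphs.

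\subsection{Packing meets discrepancy}
For $r\ge2$ and $\gamma\in(0,1]$, define
\[
f_r(\gamma)=\min\left\{\frac{2}{r+1},\ \frac{2}{r-1+\gamma+\sqrt{\gamma^2+2(r-1)\gamma}}\right\}.
\]
The two terms are equal at $\gamma=\frac2{r+1}$. Our main result is the following. The majority colour may differ from cycle to cycle.

\begin{theorem}\label{thm:main}
Let $r\ge5$ and $\gamma\in(0,1]$, and suppose that $r\ge41$ or $\gamma\le\frac{r-3}{r+1}$. For all $\eps>0$, there exists $C>0$ such that if $p\ge\frac{C\log n}{n}$, then w.h.p.\ every $r$-edge-colouring of $G(n,p)$ has $(1-\eps)\gamma\frac{np}2$ edge-disjoint Hamilton cycles, each with at least $(f_r(\gamma)-\eps)n$ edges of one colour.
\end{theorem}

The constant $f_r(\gamma)$ cannot be increased for any $r$ and $\gamma$ (Proposition~\ref{prop:upper}), and the order of $p$ is needed even for one Hamilton cycle. Taking $p=1$ gives the corresponding result for $K_n$. We single out the cases $\gamma=\frac2{r+1}$ and $\gamma=1$.

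\begin{corollary}
Let $r\ge5$ and $np/\log n\to\infty$. Then w.h.p.\ every $r$-edge-colouring of $G(n,p)$ has $(1-o(1))\frac{np}{r+1}$ edge-disjoint Hamilton cycles, each with at least $(\frac2{r+1}-o(1))n$ edges of one colour. The number of cycles is asymptotically best possible.
\end{corollary}

\begin{corollary}
Let $r\ge41$ and $np/\log n\to\infty$. Then w.h.p., for every $r$-edge-colouring of $G(n,p)$, all but $o(n^2p)$ edges can be partitioned into Hamilton cycles, each with at least $\big(\frac{2}{r+\sqrt{2r-1}}-o(1)\big)n$ edges of one colour. The constant is best possible.
\end{corollary}

Thus, with many colours, an approximate decomposition of the whole graph can be almost as biased as the best single cycle.

Theorem~\ref{thm:main} leaves some cases open. For $5\le r\le40$, we do not determine the answer when $\gamma>\frac{r-3}{r+1}$. For $r\le4$, there is an additional obstruction and the formula fails for some $\gamma$ (Proposition~\ref{prop:few}); we do not determine the correct one. Also, our decompositions are approximate, so the exact question of~\cite{AHIL} is not addressed here.

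\subsection{Ramsey-type results on matchings}
Behind Theorem~\ref{thm:GKM} lies the theorem of Cockayne and Lorimer~\cite{CL}, by which every $r$-edge-colouring of $K_n$ has a monochromatic matching covering about $\frac{2n}{r+1}$ vertices. Versions for incomplete host graphs appear in~\cite{GKM,BCL,KM,OR}.

We need a packing version. For $\beta\le\frac2{r+1}$, Theorem~\ref{thm:matchings} says, in fractional form, that a $(1-\frac{(r-1)\beta}2)^2$ fraction of the edges of any $r$-edge-coloured complete graph can be split into monochromatic matchings that each cover at least $\beta n$ vertices. Removing matchings greedily with the Ramsey--Tur\'an theorem of Omidi and Raeisi~\cite{OR} gives only the smaller fraction $(1-\frac{r\beta}2)^2$.

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:opt} gives the extremal colouring and a sketch of the argument, and Section~\ref{sec:tools} lists the probabilistic facts we need. A fractional version of Theorem~\ref{thm:main} is proved in Sections~\ref{sec:matchings} and~\ref{sec:complete} and transferred to sparse graphs in Section~\ref{sec:clean}. Section~\ref{sec:close} turns linear forests into Hamilton cycles. The proof is completed in Section~\ref{sec:wrap}.

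\medskip
\noindent\textbf{Notation.}
Let $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. We write $x=y\pm z$ if $|x-y|\le z$. For vertex sets $A,B$ of a graph $G$, the number of ordered pairs $(u,v)\in A\times B$ with $uv\in E(G)$ is $e_G(A,B)$, and $N_G(A)$ is the set of vertices outside $A$ with a neighbour in $A$. A \emph{linear forest} is a vertex-disjoint union of paths, where single vertices count as paths. In a hierarchy $x\ll y$, the constant $x$ is chosen sufficiently small in terms of $y$, and $n$ is always large in terms of all constants.

\section{Optimality and proof ideas of the main result}\label{sec:opt}
For $0<\beta\le\frac2{r+1}$, we write throughout
\[
b=1-\frac{(r-1)\beta}{2},\qquad\text{so that}\qquad b\ge\beta\quad\text{and}\quad 2-r\beta=2b-\beta.
\]
A direct calculation shows that $\beta=f_r(\gamma)$ satisfies
\begin{equation}\label{eq:f}
b=\beta\ \text{ and }\ \beta\gamma\le b^2\quad\text{if }\gamma\le\tfrac2{r+1},\qquad\qquad \beta\gamma=b^2\quad\text{if }\gamma\ge\tfrac2{r+1}.
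\end{equation}

\subsection{Optimality}
We use the colouring of Cockayne and Lorimer~\cite{CL} with an enlarged last part.

\begin{construction}\label{con}
Partition the vertices into sets $A_1,\dots,A_{r-1}$ of size $\lfloor\beta n/2\rfloor$ and a set $B$ of size $bn+O(1)$. Edges inside $B$ get colour $r$. Any other edge gets the least colour $i$ such that it meets $A_i$. Note that a Hamilton cycle has at most $\beta n$ edges of each colour $i<r$.
\end{construction}

\begin{proposition}\label{prop:upper}
Let $r\ge2$, $\gamma\in(0,1]$, $0<\eps<\frac13$, and $p\ge\frac{\log n}n$. Then w.h.p.\ $G(n,p)$ has an $r$-edge-colouring in which there are no $(1-\eps)\gamma\frac{np}2$ edge-disjoint Hamilton cycles each having at least $(f_r(\gamma)+\eps)n$ edges of one colour.
\end{proposition}
\begin{proof}
Use Construction~\ref{con} with $\beta=f_r(\gamma)$. Each of the cycles must have $(\beta+\eps)n$ edges inside $B$. If $\gamma\le\frac2{r+1}$, this is impossible, as $|B|=\beta n+O(1)$. Otherwise, w.h.p.\ $B$ spans $(1+o(1))\beta\gamma\frac{n^2p}2$ edges by~\eqref{eq:f}. So there are at most $(1+o(1))\frac{\beta}{\beta+\eps}\gamma\frac{np}2$ cycles, and $\frac\beta{\beta+\eps}<1-\eps$ because $\beta+\eps<1$.
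\end{proof}

With few colours, the same colouring runs out of edges \emph{outside} $B$.

\begin{proposition}\label{prop:few}
If $r\in\{2,3,4\}$ and $\gamma<1$ is sufficiently close to $1$, then the conclusion of Theorem~\ref{thm:main} is false.
\end{proposition}
\begin{proof}
Let $\beta=f_r(\gamma)$. At $\gamma=1$ we have $b=2/(1+\sqrt{2r-1})>\frac12$, so we may assume that $b>\frac12$ and $\beta\gamma=b^2$. Use Construction~\ref{con} with $\beta-2\eps$ in place of $\beta$, and let $A=\bigcup_i A_i$. In any Hamilton cycle, the number of edges inside $A$ minus the number inside $B$ equals $|A|-|B|$. So a cycle with $(\beta-\eps)n$ edges of one colour has at least $(\beta+1-2b-O(\eps))n$ edges inside $A$. Hence w.h.p.\ there are at most $\big(\frac{(1-b)^2}{\beta+1-2b}+O(\eps)\big)\frac{np}2$ edge-disjoint such cycles. This is too few for small $\eps$, since $\gamma(\beta+1-2b)-(1-b)^2=(1-\gamma)(2b-1)>0$.
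\end{proof}

\subsection{Outline of proof}
The proof has four steps. The first two take place in a weighted complete graph.

\medskip
\noindent\textbf{Step 1.} In each colour $i$, we find a subgraph $F_i$ of maximum degree at most $\lambda_i$ and density at least $\beta\lambda_i$, with total density $b^2$. One should think of $F_i$ as $\lambda_in$ matchings of colour $i$. As in the Tutte--Berge arguments of~\cite{GKM,BCL}, we take an optimal obstruction in each colour and count edges among the vertices that the obstructions do not use up.

\medskip
\noindent\textbf{Step 2.} We extend the graphs $F_i$ to edge-disjoint regular graphs. This resembles the completion of a partial symmetric Latin square~\cite{Cruse}, and it is not always possible. We share out the unused edges so that each colour faces a separate flow problem, which is solvable if $\sum_i\lambda_i$ is not too close to $1$. For $\gamma$ near $1$, we first concentrate the same number of edges in fewer, larger matchings, and dilute them after the extension. Only this part needs $r\ge41$.

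\medskip
\noindent\textbf{Step 3.} The minimax theorem transfers the fractional solution to edge weights on $G(n,p)$. We then repair the few vertices with wrong weighted degrees.

\medskip
\noindent\textbf{Step 4.} We round the weights and obtain almost spanning linear forests by concatenating matchings along a random vertex partition, a device familiar from Hamilton packing (see, e.g., \cite{FKL}). Each forest is closed into a Hamilton cycle with reserved edges. Here we use the version of P\'osa's rotations~\cite{Posa} from~\cite{BCL}, which preserves a prescribed matching.

\section{Probabilistic tools and properties of random graphs}\label{sec:tools}
We use Chernoff's bound in the following form (see~\cite[Section~2.1]{JLR}).

\begin{lemma}\label{lem:chernoff}
Let $X$ be a sum of independent $[0,1]$-valued random variables, with mean $\mu$. Then $\mathbb P(|X-\mu|\ge t)\le2\exp\big(-\frac{t^2}{2(\mu+t/3)}\big)$ for all $t>0$, and $\mathbb P(X\le\mu/2)\le e^{-\mu/8}$.
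\end{lemma}

Call an $n$-vertex graph $G$ \emph{$(\eta,p)$-uniform} if all its degrees are $(1\pm\eta)np$ and
\[
e_G(A,B)=p|A||B|\pm\eta np\max\{|A|,|B|\}\qquad\text{for all }A,B\subseteq V(G).
\]

\begin{lemma}\label{lem:uniform}
If $\frac1C\ll\eta\le1$ and $p\ge\frac{C\log n}n$, then w.h.p.\ $G(n,p)$ is $(\eta,p)$-uniform.
\end{lemma}
\begin{proof}
The degree condition follows from Lemma~\ref{lem:chernoff} and a union bound. If $\max\{|A|,|B|\}=s\ge1$, then $\frac12e_G(A,B)$ is a sum of independent $[0,1]$-valued variables with mean $\frac12p|A||B|\pm ps$. So the required estimate fails with probability at most $2\exp(-\Omega(\eta^2nps))$. There are at most $(n+1)^{2s}$ such pairs $(A,B)$, and we sum over $s$.
\end{proof}

\section{Packing monochromatic matchings}\label{sec:matchings}
In this section and the next, $\Omega$ is a finite set with positive weights $\nu(u)$ summing to $1$. A \emph{weighted graph} is a symmetric function $F\colon\Omega^2\to[0,\infty)$, and inequalities between weighted graphs are pointwise. We write
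\[
F(A,B)=\sum_{u\in A,\,v\in B}F(u,v),\qquad\|F\|=F(\Omega,\Omega),\qquad d_F(u)=\frac{F(\{u\},\Omega)}{\nu(u)}.
\]
We call $F$ \emph{$\lambda$-bounded} if $d_F\le\lambda$ everywhere, and \emph{$\lambda$-regular} if $d_F=\lambda$ everywhere. The \emph{complete} weighted graph is $\K(u,v)=\nu(u)\nu(v)$. An \emph{$r$-colouring} of $\K$ is a decomposition $\K=G_1+\dots+G_r$ into weighted graphs.

Fix an $r$-colouring and $0<\beta\le\frac2{r+1}$. For $\lambda\ge0$, define
\[
\phi_i(\lambda)=\max\{\|F\|:F\le G_i\text{ is }\lambda\text{-bounded}\},\qquad\lambda_i^*=\max\{\lambda\ge0:\phi_i(\lambda)\ge\beta\lambda\}.
\]
The main result of this section is the following.

\begin{theorem}\label{thm:matchings}
We have $\sum_{i\in[r]}\phi_i\big(\min\{\lambda_i^*,\tfrac54b\}\big)\ge b^2$.
\end{theorem}

We begin with a min--max formula. For a function $g$ on $\Omega$, we write $g(A)=\sum_{u\in A}g(u)$.

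\begin{lemma}\label{lem:flow}
Let $H$ be a weighted graph and $g\colon\Omega\to[0,\infty)$. The maximum of $\|F\|$ over weighted graphs $F\le H$ with $F(\{u\},\Omega)\le g(u)$ for all $u$ equals
\[
\min_{A,B\subseteq\Omega}\big(g(\Omega\setminus A)+g(\Omega\setminus B)+H(A,B)\big).
\]
\end{lemma}
\begin{proof}
Apply the max-flow min-cut theorem to two copies of $\Omega$, with capacities $H$ from the first copy to the second and capacities $g$ on the source and sink arcs. Averaging a maximum flow with its transpose makes it symmetric.
\end{proof}

For $y\colon\Omega\to\{0,\frac12,1\}$, put
\[
t(y)=2\sum_u\nu(u)y(u),\qquad e_i(y)=\sum_{u,v}G_i(u,v)\big(1-y(u)-y(v)\big)_+.
\]
Then
\begin{equation}\label{eq:dual}
\phi_i(\lambda)=\min_y\big(t(y)\lambda+e_i(y)\big).
\end{equation}
Indeed, `$\le$' follows from $1\le y(u)+y(v)+(1-y(u)-y(v))_+$. For `$\ge$', take a minimizing pair $A,B$ in Lemma~\ref{lem:flow} with $H=G_i$ and $g=\lambda\nu$, and let $y=1-\frac12(\one_A+\one_B)$. Then $t(y)=\nu(\Omega\setminus A)+\nu(\Omega\setminus B)$, and $(1-y(u)-y(v))_+\le\frac12(\one_A(u)\one_B(v)+\one_B(u)\one_A(v))$ gives $e_i(y)\le G_i(A,B)$.

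Thus $\phi_i$ is bounded, concave and piecewise linear, with $\phi_i(0)=0$. In particular, $\phi_i(\lambda)\ge\beta\lambda$ exactly on $[0,\lambda_i^*]$, and $\phi_i(\lambda_i^*)=\beta\lambda_i^*$. Taking a $y$ that attains~\eqref{eq:dual} on a short interval to the right of $\lambda_i^*$, we see that
\begin{equation}\label{eq:slope}
\text{some $y$ satisfies}\quad t(y)<\beta\quad\text{and}\quad e_i(y)=(\beta-t(y))\lambda_i^*.
\end{equation}

The next lemma uses the fact that the colours together cover $\K$.

\begin{lemma}\label{lem:count}
Let $y_1,\dots,y_r\colon\Omega\to\{0,\frac12,1\}$, and write $t_i=t(y_i)$, $e_i=e_i(y_i)$, and $m=1-\frac12\sum_it_i$. Then there is $j\in[r]$ such that the following hold for all $z\ge0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum_ie_i\ge m_+^2-\frac14t_j^2\ge z(2m-z)-\frac14t_j^2$.
\item If $t_j\le z$, then $e_j+\sum_ie_i\ge z(2m-z)$.
\end{enumerate}
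\end{lemma}
\begin{proof}
Let $X$ be the set where all the $y_i$ vanish, and let $T_i$ be the set where $y_i=\frac12$ and all the other functions vanish. Put $x=\nu(X)$, $\tau_i=\nu(T_i)\le t_i$, and $\tau=\sum_i\tau_i$. Outside these sets $\sum_iy_i\ge1$, so $x+\frac\tau2\ge m$. Choose $j$ with $\tau_j$ largest.

Consider $u,v\in X\cup\bigcup_iT_i$ that do not lie in the same $T_i$. In every colour $i$, the coefficient $(1-y_i(u)-y_i(v))_+$ is at least $\frac12$, and it is $1$ if $u,v\in X$. Hence
\begin{equation}\label{eq:count}
\sum_ie_i\ge x^2+x\tau+\frac12\Big(\tau^2-\sum_i\tau_i^2\Big)\ge\Big(x+\frac\tau2\Big)^2+\frac{\tau^2}4-\frac{\tau_j\tau}2\ge\Big(x+\frac\tau2\Big)^2-\frac{\tau_j^2}4.
\end{equation}
This proves (a).

For (b), note that a pair between $X$ and $T_j$ has coefficient $1$ in every colour other than $j$. So counting $e_j$ twice adds $x\tau_j$ to the first lower bound in~\eqref{eq:count}. With $\tau'=\tau-\tau_j$ and $w=x+\frac{\tau'}2\ge m-\frac{\tau_j}2$, this gives
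\[
e_j+\sum_ie_i\ge2w\tau_j+\Big[x^2+x\tau'+\frac12\Big(\tau'^2-\sum_{i\ne j}\tau_i^2\Big)\Big].
\]
The bracket is non-negative, and it is at least $w^2-\frac14\tau_j^2$ by the calculation in~\eqref{eq:count}. We may assume that $z<2m$, so that $m-\frac{\tau_j}2>0$. If $\tau_j\le m$, then the right-hand side is at least
\[
(2m-\tau_j)\tau_j+\big(m-\tfrac{\tau_j}2\big)^2-\tfrac14\tau_j^2=m^2+m\tau_j-\tau_j^2\ge m^2\ge z(2m-z).
\]
If $m<\tau_j\le z$, then it is at least $(2m-\tau_j)\tau_j\ge(2m-z)z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matchings}]
Let $L=\frac54b$, $\lambda_i=\min\{\lambda_i^*,L\}$, $S=\sum_i\phi_i(\lambda_i)$, and $J=\{i:\lambda_i^*>L\}$. For $i\in J$, let $y_i$ attain~\eqref{eq:dual} at $L$. For $i\notin J$, take $y_i$ from~\eqref{eq:slope} and put $d_i=\beta-t(y_i)\in(0,\beta]$. Let $t_i,e_i,m,j$ be as in Lemma~\ref{lem:count}. For $i\notin J$, we have $e_i=d_i\lambda_i$ and $\phi_i(\lambda_i)=\beta\lambda_i$.

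\medskip
\noindent\emph{Case 1: $J=\emptyset$.} Here $2m=2b-\beta+\sum_id_i>0$. Let $d=\max_id_i$. We claim that
\begin{equation}\label{eq:claim}
d\sum_i\lambda_i\ge b(b-\beta+d).
\end{equation}
If $d_j\le\frac d2$, then $d\sum_i\lambda_i\ge e_j+\sum_ie_i\ge b(2m-b)$ by Lemma~\ref{lem:count}(b), which implies~\eqref{eq:claim}. If $d_j>\frac d2$, then $d_j+\sum_id_i\ge2d$, whether or not $d_j=d$. Since $t_j=\beta-d_j$, it follows that $m-\frac{t_j}2\ge b-\beta+d$. Also $m+\frac{t_j}2\ge b$. So~\eqref{eq:claim} follows from $d\sum_i\lambda_i\ge\sum_ie_i\ge m^2-\frac14t_j^2$. Finally, $\beta(b-\beta+d)-bd=(b-\beta)(\beta-d)\ge0$, so~\eqref{eq:claim} gives $S=\beta\sum_i\lambda_i\ge b^2$.

\medskip
\noindent\emph{Case 2: $J\ne\emptyset$.} Let $t=\sum_{i\in J}t_i$. Then $S=Lt+\sum_{i\in J}e_i+\sum_{i\notin J}\beta\lambda_i\ge Lt+\sum_ie_i$, so we may assume that $t\le b$. At most $r-1$ colours lie outside $J$, so $2m\ge2b-t+\sum_{i\notin J}d_i$. Therefore
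\begin{equation}\label{eq:case2}
Lt+b(2m-b)\ge b^2+\frac{bt}4+b\sum_{i\notin J}d_i.
\end{equation}
If $j\in J$, then $\frac14t_j^2\le\frac14bt$. If $j\notin J$ and $d_j\ge\frac\beta2$, then $\frac14t_j^2\le\frac{\beta^2}{16}\le bd_j$. In both situations, Lemma~\ref{lem:count}(a) and~\eqref{eq:case2} give $S\ge b^2$. Otherwise $j\notin J$ and $\beta\lambda_j\ge2e_j$. Then $S\ge Lt+e_j+\sum_ie_i$, and we conclude by Lemma~\ref{lem:count}(b) and~\eqref{eq:case2}.
\end{proof}

We will also need a bound in which all colours have the same maximum degree.

\begin{lemma}\label{lem:level}
Let $L>0$, $\sigma_i=\phi_i(L)/L$, and $z=\max_i\sigma_i$. Then $\sum_i\sigma_i\ge2-L-\frac{z^2}{4L}$.
\end{lemma}
\begin{proof}
Let $y_i$ attain~\eqref{eq:dual} at $L$, so that $t_i\le\sigma_i\le z$. By Lemma~\ref{lem:count}(a),
\[
L\sum_i\sigma_i=2L(1-m)+\sum_ie_i\ge2L(1-m)+L(2m-L)-\tfrac14z^2.\qedhere
\]
\end{proof}

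\section{Extending to regular graphs}\label{sec:complete}
Here we carry out Step~2 and prove the fractional form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:fractional}
Let $r$ and $\gamma$ be as in Theorem~\ref{thm:main}, and let $\beta=f_r(\gamma)$. For every $r$-colouring $G_1,\dots,G_r$ of $\K$, there are $\lambda_1,\dots,\lambda_r\ge0$ with sum $\gamma$ and weighted graphs $F_i\le P_i$ such that $\sum_iP_i\le\K$ and, for each $i\in[r]$,
\[
F_i\le G_i,\qquad\|F_i\|\ge\beta\lambda_i,\qquad P_i\text{ is }\lambda_i\text{-regular}.
\]
\end{theorem}

We deduce it from two lemmas, which are proved afterwards.

\begin{lemma}\label{lem:extend}
Let $F=F_1+\dots+F_r\le\K$, where $F_i$ is $\lambda_i$-bounded and $\|F_i\|\le\sigma\lambda_i$. Suppose that $\Lambda=\sum_i\lambda_i$ is positive and $\Lambda+\sigma+\|F\|/\Lambda\le1$. Then there are $\lambda_i$-regular weighted graphs $P_i\ge F_i$ with $\sum_iP_i\le\K$.
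\end{lemma}

\begin{lemma}\label{lem:choose}
In the setting of Theorem~\ref{thm:fractional}, there are $\sigma>0$, numbers $\lambda_i\ge0$, and $\lambda_i$-bounded weighted graphs $F_i\le G_i$ such that, with $\Lambda=\sum_i\lambda_i$,
\begin{equation}\label{eq:system}
\beta\lambda_i\le\|F_i\|\le\sigma\lambda_i\ \text{ for all }i,\qquad\sum_i\|F_i\|=\beta\gamma,\qquad\Lambda+\sigma+\frac{\beta\gamma}\Lambda\le1.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
Take $F_i$ and $\lambda_i$ from Lemma~\ref{lem:choose}, and then $P_i$ from Lemma~\ref{lem:extend}. The numbers $\lambda_i'=\|F_i\|/\beta\ge\lambda_i$ have sum $\gamma$. The remainder $Q=\K-\sum_iP_i$ is $(1-\Lambda)$-regular, and $\Lambda<1$. So $P_i'=P_i+\frac{\lambda_i'-\lambda_i}{1-\Lambda}Q$ is $\lambda_i'$-regular. As $\gamma\le1$, we have $\sum_iP_i'\le\K$. Thus $\lambda_i'$, $F_i$, and $P_i'$ are as required.
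\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
We may ignore indices with $\lambda_i=0$. Let $h_i=1-d_{F_i}/\lambda_i$, which takes values in $[0,1]$, and note that $\sum_i\lambda_ih_i=\Lambda-d_F$. Define
\[
H_i(u,v)=(\K-F)(u,v)\cdot\frac{\lambda_ih_i(u)h_i(v)}{\min\{\Lambda-d_F(u),\,\Lambda-d_F(v)\}}
\]
when $h_i(u)h_i(v)>0$, and $H_i(u,v)=0$ otherwise. Since $\sum_i\lambda_ih_i(u)h_i(v)$ is at most the denominator, we have $\sum_iH_i\le\K-F$.

Fix $i$ and put $\nu_i(u)=h_i(u)\nu(u)$, so that $\nu_i(\Omega)\ge1-\sigma$. It suffices to find $Q_i\le H_i$ with $Q_i(\{u\},\Omega)=\lambda_i\nu_i(u)$ for all $u$, because we can then take $P_i=F_i+Q_i$. By Lemma~\ref{lem:flow}, such a $Q_i$ exists if
\begin{equation}\label{eq:cut}
H_i(A,B)/\lambda_i\ge\nu_i(A)+\nu_i(B)-\nu_i(\Omega)\qquad\text{for all }A,B\subseteq\Omega.
\end{equation}
Suppose first that $\nu_i(B)\ge\Lambda$. For every $u$,
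\[
\sum_{v\in B}(\K-F)(u,v)h_i(v)\ge\nu(u)\big(\nu_i(B)-d_F(u)\big)\ge\nu(u)\big(\Lambda-d_F(u)\big).
\]
Hence $H_i(\{u\},B)\ge\lambda_i\nu_i(u)$, and summing over $u\in A$ gives~\eqref{eq:cut}. The case $\nu_i(A)\ge\Lambda$ is symmetric. In the remaining case, $(\Lambda-\nu_i(A))(\Lambda-\nu_i(B))\ge0$. Every denominator is at most $\Lambda$, so
\[
\frac{H_i(A,B)}{\lambda_i}\ge\frac{\nu_i(A)\nu_i(B)-\|F\|}{\Lambda}\ge\nu_i(A)+\nu_i(B)-\Lambda-\frac{\|F\|}\Lambda\ge\nu_i(A)+\nu_i(B)-(1-\sigma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:choose}]
Suppose first that $\gamma+2\beta\le1$, which holds whenever $\gamma\le\frac{r-3}{r+1}$. Theorem~\ref{thm:matchings} provides $F_i\le G_i$ such that $F_i$ is $(\|F_i\|/\beta)$-bounded and $\sum_i\|F_i\|\ge b^2\ge\beta\gamma$. Scale them down so that the sum is $\beta\gamma$. Then~\eqref{eq:system} holds with $\lambda_i=\|F_i\|/\beta$ and $\sigma=\beta$.

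We may therefore assume that $r\ge41$ and $\gamma>1-2\beta\ge\frac{19}{21}$. Then $\beta\gamma=b^2$ by~\eqref{eq:f}. From $b^2\le\beta=\frac{2(1-b)}{r-1}\le\frac{1-b}{20}$ we obtain
\begin{equation}\label{eq:params}
b\le\tfrac15,\qquad b^2\le\beta\le\tfrac b4,\qquad(r-1)b^2\le2(1-b).
\end{equation}
The function $M(L)=\sum_i\phi_i(\min\{\lambda_i^*,L\})$ is continuous. By Theorem~\ref{thm:matchings}, there is a least $L\in[\frac b2,\frac{5b}4]$ with $M(L)\ge b^2$. Either $M(L)=b^2$ or $L=\frac b2$.

Let $\lambda_i=\min\{\lambda_i^*,L\}$, and let $F_i$ attain $\phi_i(\lambda_i)$. Put $\sigma_i=\phi_i(L)/L$, and relabel the colours so that $z=\sigma_1$ is the largest $\sigma_i$. If $\sigma_i\ge\beta$, then $\lambda_i=L$, and otherwise $\lambda_i=\lambda_i^*$. Consequently,
\begin{equation}\label{eq:surplus}
\|F_i\|=\max\{\sigma_i,\beta\}\lambda_i\qquad\text{and}\qquad\|F_i\|-\beta\lambda_i=L(\sigma_i-\beta)_+.
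\end{equation}
Lemma~\ref{lem:level} gives
\begin{equation}\label{eq:sum}
\sum_i(\sigma_i-\beta)\ge2b-\beta-L-\frac{z^2}{4L}.
\end{equation}
If $z<\beta$, then the left-hand side is negative, while the right-hand side is at least $\frac{3b}4-\beta-\frac{\beta^2}{2b}>0$. So $z\ge\beta$, $\lambda_1=L$, and $\|F_1\|=zL$.

In each case below, we arrange the first two conditions in~\eqref{eq:system} with some $\sigma\le b$. Then $\Lambda\ge b^2/\sigma\ge b$, and $\Lambda+b^2/\Lambda$ is increasing in this range. So for the last condition it suffices to bound $\Lambda$ from above. In particular, $\Lambda\le\frac35$ is enough, as $\frac35+\frac15+\frac1{15}<1$.

\medskip
\noindent\emph{Case 1: $z>b$.} Here $\|F_1\|>\frac12b^2$. Scale the graphs $F_i$ down individually so that $\sum_i\|F_i\|=b^2$ and $w:=\|F_1\|/b^2\ge\frac12$. Redefine $\lambda_1=\|F_1\|/b$ and $\lambda_i=\|F_i\|/\beta$ for $i\ge2$. Each $F_i$ is still $\lambda_i$-bounded, and we may take $\sigma=b$. We get $\Lambda=wb+(1-w)\gamma\le\frac35$.

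\medskip
\noindent\emph{Case 2: $z\le b$ and $M(L)=b^2$.} Take $\sigma=z$. By~\eqref{eq:surplus} and~\eqref{eq:sum},
\[
\beta\Lambda=b^2-L\sum_i(\sigma_i-\beta)_+\le(b-L)^2+\beta L+\frac{z^2}4.
\]
As $\beta\ge b^2$, this gives $\Lambda\le(1-\frac Lb)^2+L+\frac14$. The bound is convex in $L$, and it is at most $\frac35$ at both $L=\frac b2$ and $L=\frac{5b}4$.

\medskip
\noindent\emph{Case 3: $z\le b$, $L=\frac b2$, and $M(L)>b^2$.} Take $\sigma=z$ and write $\zeta=z/b\le1$, so that $\|F_1\|=\frac\zeta2b^2$. By~\eqref{eq:surplus} and $\lambda_i\le L$, and then by Lemma~\ref{lem:level},
\[
\frac{\sum_{i\ge2}\|F_i\|}{\sum_{i\ge2}\lambda_i}\ge\beta+\frac{\sum_{i\ge2}(\sigma_i-\beta)_+}{r-1}\ge\frac{\sum_{i\ge2}\sigma_i}{r-1}\ge\frac{2-\frac b2(1+\zeta)^2}{r-1}\ge\frac{2-\frac b2(1+3\zeta)}{r-1}.
\]
Multiply $F_i$ and $\lambda_i$, for all $i\ge2$, by a common factor so that $\sum_i\|F_i\|=b^2$. This preserves the ratio above. By~\eqref{eq:params},
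\[
\Lambda\le\frac b2+\frac{(1-b)(1-\frac\zeta2)}{1-\frac b4-\frac{3b\zeta}4}\le\frac b2+\frac{1-b}{1-\frac b4}\Big(1-\frac\zeta3\Big)\le1-\frac b4-\frac\zeta4=:\Lambda_0.
\]
The second inequality holds because $\frac16(1-\frac b4)\ge\frac{3b}4$, and the third because $\frac34\le\frac{1-b}{1-b/4}\le1-\frac{3b}4$. Finally, $1-\Lambda_0-\sigma=\frac b4+\zeta(\frac14-b)\ge\frac b4(1+\zeta)$, so
\[
\Lambda_0(1-\Lambda_0-\sigma)\ge\frac b4\Big(\frac{19}{20}-\frac\zeta4\Big)(1+\zeta)\ge\frac{19b}{80}\ge b^2.
\]
Thus $\Lambda_0+\sigma+b^2/\Lambda_0\le1$, which completes the proof.
\end{proof}

\section{Transference and cleaning up}\label{sec:clean}
We now move the fractional solution to a sparse graph $G$. For a function $x_i$ on $E(G)$, let $d_i(v)$ be the sum of $x_i$ over the edges at $v$.

\begin{theorem}\label{thm:weights}
Let $r$ and $\gamma$ be as in Theorem~\ref{thm:main}, let $\beta=f_r(\gamma)$, and suppose that $\eta_0\ll\eta,\frac1r$. Let $G$ be an $(\eta_0,p)$-uniform $n$-vertex graph with colour classes $E_1,\dots,E_r$. Then there are $\lambda_i\ge0$ with $\sum_i\lambda_i=\gamma$ and functions $x_i\colon E(G)\to[0,1]$ with $\sum_ix_i\le1$ such that, for all $i\in[r]$ and $v\in V(G)$,
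\[
d_i(v)=(\lambda_i\pm\eta)np\qquad\text{and}\qquad x_i(E_i)\ge(\beta\lambda_i-\eta)\frac{n^2p}2.
\]
\end{theorem}
\begin{proof}
Choose $\xi$ with $\eta_0\ll\xi\ll\eta,\frac1r$. Consider the polytope of all $(x,\lambda)$ with $x_i,\lambda_i\ge0$, $\sum_ix_i\le1$, and $\sum_i\lambda_i=\gamma$. We first find a point of it satisfying
\begin{equation}\label{eq:L1}
\sum_i\sum_v|d_i(v)-\lambda_inp|+\sum_i\big(\beta\lambda_in^2p-2x_i(E_i)\big)_+\le\xi n^2p.
\end{equation}
The left-hand side is the maximum of
\[
\Phi=\sum_i\sum_vy_i(v)\big(d_i(v)-\lambda_inp\big)+\sum_i\mu_i\big(\beta\lambda_in^2p-2x_i(E_i)\big)
\]
over $y_i\colon V(G)\to[-1,1]$ and $\mu_i\in[0,1]$. By the minimax theorem, it is enough to find, for each fixed $(y,\mu)$, a point $(x,\lambda)$ with $\Phi\le\xi n^2p$.

Partition $V(G)$ into non-empty classes $V_a$, $a\in\Omega$, on each of which every $y_i$ varies by at most $\frac\xi{10}$, with $|\Omega|\le(1+20/\xi)^r$. Let $\nu(a)=|V_a|/n$. Colour $\K$ by letting $G_j(a,a')/\K(a,a')$ be the proportion of colour $j$ among the pairs counted by $e_G(V_a,V_{a'})$, choosing arbitrarily if there are none. Take $\lambda_i,F_i,P_i$ from Theorem~\ref{thm:fractional}.

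Since $\sum_i(P_i-F_i)\le\sum_j(G_j-F_j)$, we can split each $P_i-F_i$ in proportion to the graphs $G_j-F_j$. This writes $P_i=\sum_jP_{ij}$ with $P_{ii}\ge F_i$ and $\sum_iP_{ij}\le G_j$. For an edge $e$ of colour $j$ between $V_a$ and $V_{a'}$, set $x_i(e)=P_{ij}(a,a')/G_j(a,a')$. As $e_G(V_a,V_{a'})=(\K(a,a')\pm\eta_0)n^2p$, we obtain
\begin{align*}
\sum_{v\in V_a}d_i(v)&=\sum_{a'}e_G(V_a,V_{a'})\frac{P_i(a,a')}{\K(a,a')}=\lambda_inp|V_a|\pm|\Omega|\eta_0n^2p,\\
2x_i(E_i)&=\sum_{a,a'}e_G(V_a,V_{a'})\frac{P_{ii}(a,a')}{\K(a,a')}\ge(\beta\lambda_i-|\Omega|^2\eta_0)n^2p.
\end{align*}
Also $\sum_{i,v}|d_i(v)-\lambda_inp|\le3n^2p$. So making each $y_i$ constant on the classes changes $\Phi$ by at most $0.3\xi n^2p$, and therefore $\Phi\le(0.3\xi+2r|\Omega|^2\eta_0)n^2p\le\xi n^2p$. This proves~\eqref{eq:L1}.

Now fix $(x,\lambda)$ satisfying~\eqref{eq:L1}. Let $Z_0$ be the set of vertices $v$ with $|d_i(v)-\lambda_inp|>\frac\eta2np$ for some $i$, so that $|Z_0|\le2\xi n/\eta$. Starting from $Z=Z_0$, repeatedly add to $Z$ a vertex with more than $\frac\eta2np$ neighbours in $Z$. If we ever reached $|Z|=2|Z_0|>0$, then
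\[
\tfrac\eta2np|Z|\le e_G(Z,Z)\le\big(\tfrac{4\xi}\eta+\eta_0\big)np|Z|,
\]
which is impossible. So the process stops with $|Z|\le4\xi n/\eta$.

Reset $x_i(e)=\lambda_i$ for all $i$ and all edges $e$ meeting $Z$. A vertex $v\in Z$ now has $d_i(v)=\lambda_id_G(v)$. At any other vertex, $d_i(v)$ changes by at most $\frac\eta2np$. Each $x_i(E_i)$ decreases by at most $2np|Z|\le8\xi n^2p/\eta$. The theorem follows.
\end{proof}

\section{Closing linear forests into Hamilton cycles}\label{sec:close}
Throughout this section, suppose that $\frac1C\ll\eta\ll\frac1m\ll\delta\ll1$ with $\delta m$ an integer, and that $p\ge\frac{C\log n}n$. Set
\[
N=m!,\quad\ell=(1-\delta)m,\quad\Delta=\frac{np}N,\quad\kappa=10^5,\qquad q_0=\frac{\delta p}N,\quad q_1=\frac{\kappa p}{\delta N},\quad q_2=\frac{\kappa^2p}{\delta N}.
\]

\begin{definition}\label{def:reserve}
Given an ordered partition $V_1,\dots,V_m$ of an $n$-set $V$, let $R=V_{\ell+1}\cup\dots\cup V_m$ and $W=R\cup V_1\cup V_\ell$. A pair of vertices is \emph{eligible} if it meets $R$ and its ends lie in different parts. The \emph{reserve} is a random pair of edge-disjoint graphs $(\Gamma_1,\Gamma_2)$, obtained by placing each eligible pair independently as follows. It goes to $\Gamma_1$ with probability $q_1$ if it lies in $W$, and with probability $q_0$ otherwise. It goes to $\Gamma_2$ with probability $q_2$ if it lies in $R$, and never otherwise.
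\end{definition}

\begin{theorem}\label{thm:close}
Suppose that all parts have size $(1\pm\eta)\frac nm$. Then w.h.p.\ the reserve has the following property. Let $k\le\Delta$, and let $L_1,\dots,L_k$ be edge-disjoint linear forests with vertex set $V\setminus R$ such that
\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item\label{A1} each $L_j$ has at most $\frac{4n}m$ vertices of degree less than $2$, and
\item\label{A2} each vertex outside $W$ has degree less than $2$ in at most $10\eta\Delta$ of the forests.
\end{enumerate}
Then $L_1,\dots,L_k$ can be extended to edge-disjoint Hamilton cycles on $V$ by adding edges of $\Gamma_1\cup\Gamma_2$.
\end{theorem}

We need some terminology from~\cite{BCL}. Let $H$ be a graph and $\M$ a matching on the same vertex set $U$, where $\M$ need not be contained in $H$. A path or cycle in $H+\M$ is \emph{$\M$-respecting} if it contains every edge of $\M$ that it meets. The graph $H$ is an \emph{$\M$-respecting $2$-expander} if it is connected and $|N_H(A)\setminus V(\M)|\ge2|A|$ whenever $|A|\le|U|/8$.

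\begin{lemma}[{\cite[Lemma~7.7]{BCL}}]\label{lem:posa}
Let $H$ be an $\M$-respecting $2$-expander on $U$, and let $v$ be an endpoint of a longest $\M$-respecting path $P$ in $H+\M$. Then for at least $|U|/8$ vertices $u$, the graph $H+\M$ has an $\M$-respecting path from $v$ to $u$ with vertex set $V(P)$.
\end{lemma}

Suppose that $H+\M$ has no $\M$-respecting Hamilton cycle. A pair of vertices is a \emph{booster} if adding it to $H$ creates such a cycle or increases the maximum length of an $\M$-respecting path.

\begin{corollary}\label{cor:boosters}
Let $H$ be an $\M$-respecting $2$-expander on $U$, where $|U|\ge24$. If $H+\M$ has no $\M$-respecting Hamilton cycle, then there are at least $|U|^2/128$ boosters.
\end{corollary}
\begin{proof}
Two applications of Lemma~\ref{lem:posa} give $|U|^2/128$ pairs, each of which closes a longest $\M$-respecting path into a cycle. If this cycle is not spanning, then some vertex $x$ on it has an $H$-neighbour $w$ off it. Delete a cycle edge at $x$ that is not in $\M$, add $xw$, and add the edge of $\M$ at $w$ if there is one. This gives a longer $\M$-respecting path.
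\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:close}]
Note that $q_1|R|=(1\pm\eta)\kappa\Delta$ and $q_0|R|=(1\pm\eta)\delta^2\Delta$. The edges of $\Gamma_1$ inside $W$ are distributed as a subgraph of $G(n,q_1)$, and the others as a subgraph of $G(n,q_0)$. So by Lemmas~\ref{lem:chernoff} and~\ref{lem:uniform}, w.h.p.\ the following hold, where $(Y,q)$ denotes either $(W,q_1)$ or $(V\setminus W,q_0)$.
\begin{enumerate}[label=\textbf{P\arabic*}]
\item\label{P1} Every vertex of $Y$ has at least $0.95q|R|$ neighbours in $R$ in the graph $\Gamma_1$.
\item\label{P2} For all $A\subseteq Y$ and $B\subseteq R$, we have $e_{\Gamma_1}(A,B)\le q|A||B|+\eta qn\max\{|A|,|B|\}$.
\item\label{P3} $\Gamma_1$ has at most $2\kappa\delta n\Delta$ edges.
\end{enumerate}
Condition on such a $\Gamma_1$. Using a union bound over sparse expanders, as in~\cite{LS}, we show that w.h.p.\ the following also holds.
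\begin{enumerate}[label=\textbf{P\arabic*},start=4]
\item\label{P4} Let $U\supseteq R$ with $|U\setminus R|\le\frac{4n}m$, and let $\M$ be a matching on $U\setminus R$. Let $H$ be an $\M$-respecting $2$-expander on $U$ with at most $n$ edges outside $\Gamma_1$. If $H+\M$ has no $\M$-respecting Hamilton cycle, then $\Gamma_2$ contains more than $2\delta n\Delta$ boosters.
\end{enumerate}
Fix $(U,\M,H)$. Among the boosters from Corollary~\ref{cor:boosters}, at most $\frac{6n}m|U|$ meet $U\setminus R$ or lie inside a part, and at most $2\kappa\delta n^2/N$ belong to $\Gamma_1$. As $\frac1m\ll\delta$, at least $|R|^2/200$ remain. Each of them lies in $\Gamma_2$ independently with conditional probability at least $q_2$, and $q_2|R|^2\ge\frac12\kappa^2\delta n\Delta$. So~\ref{P4} fails for this triple with probability at most $\exp(-\kappa^2\delta n\Delta/3200)$. By~\ref{P3}, the number of triples is at most $2^n\cdot n^n\cdot2^{2\kappa\delta n\Delta}\cdot n^{2n}\le\exp(3\kappa\delta n\Delta)$. Since $\kappa/3200>3$, this proves the claim.

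Assume~\ref{P1}--\ref{P4}. We extend the forests one at a time. For the current forest $L_j$, let $U$ consist of $R$ and the vertices of degree less than $2$ in $L_j$. Let $\M$ join the two ends of each non-trivial path of $L_j$. Let $H$ be the graph on $U$ formed by the edges of $\Gamma_1[U]$ that no earlier cycle has used.

The earlier cycles have used at most $2\Delta$ edges of $\Gamma_1$ at a vertex of $W$, and by~\ref{A2} at most $20\eta\Delta$ at any other vertex. So by~\ref{P1}, each vertex of $U\cap Y$ has at least $0.9q|R|$ neighbours in $R$ in the graph $H$.

We check that $H$ is an $\M$-respecting $2$-expander. Given a non-empty $A\subseteq U$, let $A'$ be the larger of $A\cap W$ and $A\setminus W$. Let $B$ be the set of vertices of $R$ with an $H$-neighbour in $A'$. If $|B|\le3|A|\le6|A'|$, then~\ref{P2} gives
\[
0.9q|R||A'|\le e_H(A',B)\le q|A'||B|+6\eta qn|A'|,
\]
so $|B|\ge0.8|R|$. Hence $|B|\ge\min\{3|A|,0.8|R|\}$ in all cases. If $|A|\le|U|/8\le|R|/4$, it follows that $|N_H(A)\setminus V(\M)|\ge|B\setminus A|\ge2|A|$. If $A$ is a component of $H$, then $B\subseteq A$, so $A$ contains most of $R$. Thus $H$ is connected.

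The earlier cycles have used at most $|R|\Delta\le2\delta n\Delta$ edges of $\Gamma_2$. So by~\ref{A1} and~\ref{P4}, we can keep adding unused boosters from $\Gamma_2$ to $H$, which remains an expander. After at most $n$ steps, $H+\M$ has an $\M$-respecting Hamilton cycle on $U$. Replacing each edge of $\M$ by its path in $L_j$ gives the required cycle. All added edges meet $R$, so none of them belongs to any of the forests.
\end{proof}

\section{Wrapping up the proof of the main result}\label{sec:wrap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta=f_r(\gamma)$, assume that $\eps<1$, and choose constants with
\[
\tfrac1C\ll\eta_0\ll\eta\ll\tfrac1m\ll\delta\ll\eps,\gamma,\tfrac1r
\]
and $\delta m$ an integer. We keep the notation of Section~\ref{sec:close}. Let $G\sim G(n,p)$.

\medskip
\noindent\emph{Setting aside the reserves.}
Give each vertex an independent uniform label from $[m]$, and let $V_a$ be the set of vertices with label $a$. Each permutation $\pi$ of $[m]$ gives an ordered partition $V_{\pi(1)},\dots,V_{\pi(m)}$, and hence sets $R_\pi$ and $W_\pi$. Independently for each edge of $G$, place it in at most one of $2N$ graphs $\Gamma_1^\pi,\Gamma_2^\pi$. The probability of each choice is the one in Definition~\ref{def:reserve} for $\pi$, divided by $p$.

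By symmetry, the total probability $\rho$ of being placed is the same for all edges whose ends have different labels. Such an edge lies in $W_\pi$ for at most $4\delta^2N$ permutations, so
\[
\rho\le4\delta^2\cdot\frac{\kappa+\kappa^2}{\delta}+\delta\le\frac\eps4.
\]
In particular, the procedure is well defined. Given the labels, each pair $(\Gamma_1^\pi,\Gamma_2^\pi)$ is distributed as a reserve.

Let $\mathcal E$ be the event that all parts have size $(1\pm\eta)\frac nm$ and the property in Theorem~\ref{thm:close} holds for every $\pi$. Then $\mathbb P(\mathcal E)=1-o(1)$. By Markov's inequality and Lemma~\ref{lem:uniform}, w.h.p.\ $G$ is $(\eta_0,p)$-uniform and satisfies $\mathbb P(\mathcal E\mid G)\ge\frac12$. Fix such a graph $G$ and any $r$-edge-colouring of it. From now on, probabilities are conditional on $G$.

\medskip
\noindent\emph{Distributing the other edges.}
Take $\lambda_i$ and $x_i$ from Theorem~\ref{thm:weights}, applied with $\eta^2$ in place of $\eta$. Let $I=\{i:\lambda_i\ge\frac{\eps\gamma}{4r}\}$, so that $\sum_{i\in I}\lambda_i\ge(1-\frac\eps4)\gamma$.

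Consider an unplaced edge $e$ whose ends have different labels. There are $2(\ell-1)(m-2)!$ permutations $\pi$ for which these labels are $\{\pi(j),\pi(j+1)\}$ for some $j\in[\ell-1]$. Independently for each such $e$, choose one of these permutations uniformly, choose at most one index $i\in I$, each with probability $x_i(e)$, and put $e$ in a graph $H_{i,\pi}$. Define
\[
\theta=\frac{1-\rho}{2m(\ell-1)(m-2)!}\qquad\text{and}\qquad\bar d_i=\theta\lambda_inp,\qquad\text{noting that}\qquad\frac{1-\rho}{2N}\le\theta\le\frac2{3N}.
\]
Fix $i\in I$, $\pi$, and $j\in[\ell-1]$. Given that $v$ has one of the labels $\pi(j),\pi(j+1)$, its number of $H_{i,\pi}$-neighbours with the other label is a sum of independent indicators with mean $\theta d_i(v)=(1\pm\frac\eta2)\bar d_i$. The number of edges of colour $i$ in $H_{i,\pi}$ has mean
\[
\frac{2(\ell-1)\theta}m\,x_i(E_i)\ge(\beta-\eta)\frac{\ell-1}m\,\bar d_in.
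\]
Its variance is at most $\sum_vd_G(v)^2=O(n^3p^2)$, since vertex-disjoint edges behave independently. By Lemma~\ref{lem:chernoff} and Chebyshev's inequality, w.h.p.\ the following hold for all $i\in I$ and all $\pi$.
\begin{enumerate}[label=\textbf{B\arabic*}]
\item\label{B1} For each $j\in[\ell-1]$, all degrees in the bipartite graph $H_{i,\pi}[V_{\pi(j)},V_{\pi(j+1)}]$ are $(1\pm\eta)\bar d_i$.
\item\label{B2} $H_{i,\pi}$ has at least $(\beta-2\delta)\bar d_in$ edges of colour $i$.
\end{enumerate}
Fix an outcome in which $\mathcal E$, \ref{B1}, and~\ref{B2} all hold.

\medskip
\noindent\emph{Building the forests.}
Let $D_i=\lceil(1+\eta)\bar d_i\rceil\le(1+2\eta)\bar d_i$. By K\H{o}nig's theorem, each bipartite graph in~\ref{B1} splits into $D_i$ matchings. By swapping along alternating paths, we may assume that their sizes differ by at most $1$. Each matching then has at least $(1-5\eta)\frac nm$ edges, and each vertex of the bipartite graph is missed by at most $3\eta\bar d_i$ of them.

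Taking one matching for each $j\in[\ell-1]$ gives a linear forest on $V(G)\setminus R_\pi$. We split $H_{i,\pi}$ into $D_i$ such forests by adding the matchings for $j=1,2,\dots$ in turn. At each stage, we sort the current forests in increasing order and the new matchings in decreasing order of their number of edges of colour $i$, and pair them up. A matching has at most $\frac{2n}m$ edges, so by induction the counts of any two forests always differ by at most $\frac{2n}m$. By~\ref{B2}, every final forest has at least
\[
\frac{(\beta-2\delta)n}{1+2\eta}-\frac{2n}m\ge(\beta-\eps)n
\]
edges of colour $i$.

\medskip
\noindent\emph{Closing the forests.}
Fix $\pi$, and consider the forests from $H_{i,\pi}$ for all $i\in I$ together. Their number is $\sum_{i\in I}D_i\le(1+2\eta)\theta np\le\Delta$. Each has at most $2(1+\eta)\frac nm+12\eta n\le\frac{4n}m$ vertices of degree less than $2$. Each vertex outside $W_\pi$ has degree less than $2$ in at most $6\eta\sum_{i\in I}\bar d_i\le10\eta\Delta$ of them. So~\ref{A1} and~\ref{A2} hold, and by $\mathcal E$ these forests extend to edge-disjoint Hamilton cycles using $\Gamma_1^\pi\cup\Gamma_2^\pi$.

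Cycles arising from different permutations use disjoint sets of edges. Altogether we obtain
\[
N\sum_{i\in I}D_i\ge\frac{1-\rho}2\Big(1-\frac\eps4\Big)\gamma np\ge(1-\eps)\gamma\frac{np}2
\]
edge-disjoint Hamilton cycles in $G$, each with at least $(\beta-\eps)n$ edges of one colour.
\end{proof}

\end{document}
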